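\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[hdivide={2.5cm,,2.5cm},vdivide={3.5cm,,2.8cm}]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\UD}{\mathbb{D}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clQ}{\mathcal{Q}}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The coefficient problem in $\clS_k$]{The coefficient problem for univalent functions with quasiconformal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1977, K\"uhnau and Niske [Math. Nachr. \textbf{78} (1977), 185--192] took up the coefficient problem for the class $\clS_k$ of normalized univalent functions with a $k$-quasiconformal extension to the plane. We show that the maximum of $|a_n|$ over $\clS_k$ equals $\frac{2k}{n-1}\,n^{\beta(k)}e^{O(k)}$, uniformly in $n\ge2$ and $k\le k_0<1$, where $\beta(k)$ is the value at $1$ of the integral means spectrum of $\clS_k$. The proof uses Becker's construction and an exact power law for extremal integral means. We also find the sharp second term as $k\to0$ for each $n\ge4$, and prove that the bound $2k/(n-1)$, published for small $k$ in 1995, fails for every $n\ge4$ and every~$k$.
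\end{abstract}

\maketitle

\section{Introduction}

Loewner's parametric method was created for the coefficient problem in the class $\clS$ of univalent functions $f(z)=z+a_2z^2+\ldots$ in the unit disk $\UD$, and it eventually led to de~Branges' theorem $|a_n|\le n$ \cite{dB}. Since the work of Becker \cite{Bec72}, the method has also been a principal source of quasiconformal (q.c.) extensions. See Gumenyuk and Hotta \cite{GH17} for its chordal version and for further references.

This paper concerns the coefficient problem in the class $\clS_k$, $k\in(0,1)$, of all $f\in\clS$ that extend to $k$-q.c. automorphisms of $\C$. The problem is to find
$$M_n(k):=\max_{f\in\clS_k}|a_n|.$$
K\"uhnau \cite{Kuh} proved that $M_2(k)=2k$. The function $z(1-kz^{n-1})^{-2/(n-1)}$ shows that
\begin{equation}\label{EQ_trivial}
M_n(k)\ge\frac{2k}{n-1}.
\end{equation}
K\"uhnau and Niske \cite{KN} asked whether equality holds for $n=3$ and small $k$. Krushkal \cite{Kru} stated that it holds for all $n$ whenever $k\le1/(n^2+1)$. Gumenyuk and Hotta \cite{GH20} showed that this is incorrect for $n=3$, by solving the problem for $a_3$ in Becker's subclass $\clS_k^B$ (see Sect.\,\ref{SS_Becker}). Their improvement of \eqref{EQ_trivial} is exponentially small in $1/k$, and they do not treat $n\ge4$.

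For large $n$, the coefficients are related to the integral means and their spectrum,
$$I_q(f,r):=\frac1{2\pi}\int_0^{2\pi}|f'(re^{i\theta})|^q\,d\theta,\qquad
B_k(q):=\sup_{f\in\clS_k}\limsup_{r\to1^-}\frac{\log I_q(f,r)}{\log\frac1{1-r}}.$$
Put $\beta(k):=B_k(1)$. The Cauchy formula gives $|a_n|=O(n^{\beta(k)-1+\varepsilon})$. For bounded univalent functions, with no restriction on the dilatation, Carleson and Jones \cite{CJ} proved that the analogous exponent is the right one.

Our main result determines $M_n(k)$ up to a factor that is bounded in $n$ and tends to~$1$ as $k\to0$, uniformly in $n$.

\begin{theorem}\label{TH_main}
For every $k_0\in(0,1)$ there is a constant $C$ such that
$$e^{-Ck}\,\frac{2k}{n-1}\,n^{\beta(k)}\ \le\ M_n(k)\ \le\ e^{Ck}\,\frac{2k}{n-1}\,n^{\beta(k)}$$
for all $n\ge2$ and all $k\in(0,k_0]$.
\end{theorem}

\begin{remark}
The estimate has no $\varepsilon$ in the exponent and no logarithmic factor. It identifies the growth exponent with $\beta(k)-1$, but it does not compute $\beta(k)$, whose value is unknown. The constant $C$ has to blow up as $k_0\to1$, because $M_n(k)\to n$ as $k\to1$, while $\beta(k)\le1$.
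\end{remark}

Ivrii \cite[Theorem~1.3]{Ivr} proved that
\begin{equation}\label{EQ_Ivrii}
\beta(k)=\big(\tfrac14\Sigma^2+o(1)\big)k^2\quad\text{as }k\to0.
\end{equation}
Here $\Sigma^2$ is the maximal asymptotic variance of the Beurling transform, and $0.879<\Sigma^2<1$ by \cite{AIPP,Hed}. Hence Theorem~\ref{TH_main} tells exactly when \eqref{EQ_trivial} is asymptotically sharp as $k\to0$.

\begin{corollary}
If $k\to0$ and $k^2\log n\to s\in[0,+\infty]$, then $\dfrac{n-1}{2k}\,M_n(k)\to e^{\Sigma^2s/4}$.
\end{corollary}

Nevertheless, equality in \eqref{EQ_trivial} never holds for $n\ge4$, and we find the exact size of the defect as $k\to0$. Let $M_n^B(k)$ be the supremum of $|a_n|$ over $\clS_k^B$.

\begin{theorem}\label{TH_small}
Let $n\ge4$ and $a:=1/(n-2)$. Then:
\begin{itemize}
\item[(i)] $M_n(k)\ge M_n^B(k)>2k/(n-1)$ for every $k\in(0,1)$;
\item[(ii)] as $k\to0$,
$$M_n(k)=\frac{2k}{n-1}\Big(1+\big(A_n+o(1)\big)\,k^{\frac{2(n-1)}{n-3}}\Big),\qquad
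A_n:=\Big(\frac{4\kappa^{n-2}}{n-3}\Big)^{\frac2{n-3}},$$
where
$$\kappa:=\frac{\Gamma(1+\frac a2)\,\Gamma(\frac12-\frac a2)}{\Gamma(1-\frac a2)\,\Gamma(\frac32+\frac a2)};$$
\item[(iii)] the same expansion holds for $M_n^B(k)$, with $\kappa$ replaced by $\kappa^B:=2^{1-a}/(1-a)<\kappa$.
\end{itemize}
\end{theorem}

\begin{remark}
For instance, $M_4(k)=\frac23k\big(1+(1159.8\ldots)k^6+o(k^6)\big)$, while the constant for $M_4^B(k)$ is $1024$. It was asked in \cite{GH17} whether $\clS_k^B=\clS_k$, and a negative answer was given in \cite{GP}. Theorem~\ref{TH_small} shows that, for small $k$, each coefficient $a_n$ with $n\ge4$ distinguishes the two classes, and it measures by how much. For $a_3$, strict inequality was proved in \cite{GH20}.
\end{remark}

The plan is the following. Section~\ref{S_prelim} collects distortion estimates and recalls Becker's construction. In Section~\ref{S_means} we prove that the extremal integral means in $\clS_k$ obey an exact power law, and that one function is extremal at all radii up to a factor $e^{O(k)}$ (Theorem~\ref{TH_means}). Sub- and supermultiplicativity arguments of this kind belong to the fractal approximation method of Carleson and Jones \cite{CJ} and Makarov \cite{Mak}. Periodization of Beltrami coefficients and locality estimates were used for $\clS_k$ in \cite{AIPP,Ivr}. What we add is that both inequalities hold with the same $k$ and with a loss of only $e^{O(k)}$.

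In Section~\ref{S_main} we prove the more detailed Theorem~\ref{TH_details}, which contains Theorem~\ref{TH_main} and also covers the class $\Sigma_k$ and the logarithmic coefficients. The idea of converting a large integral mean into a large coefficient by a high-frequency perturbation is due to Carleson and Jones. We carry it out with a Loewner chain, which keeps the dilatation unchanged and gives an exact formula for the coefficient. Section~\ref{S_small} completes the proof of Theorem~\ref{TH_small}.

We close the introduction with a question that we are unable to answer. For fixed $k$, the sequence $n^{1-\beta(k)}M_n(k)$ stays between two positive constants. Does it converge?

\section{Preliminaries}\label{S_prelim}

\subsection{Distortion estimates}
In Sections~\ref{S_prelim}--\ref{S_main} we fix $k_0\in(0,1)$, put $k_1:=(1+k_0)/2$, and assume that $0<k\le k_0$. The letter $C$ stands for positive constants depending only on $k_0$ and on the exponents $q$ and $\tau$, where these are present. For positive quantities we write
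$$X\preceq Y\quad\text{if}\quad X\le e^{Ck}Y,\qquad\qquad X\simeq Y\quad\text{if}\quad X\preceq Y\preceq X.$$

Each $f\in\clS_k$ is considered together with a $k$-q.c. extension, denoted by the same letter, with Beltrami coefficient $\mu_f$. We use the measurable Riemann mapping theorem with holomorphic dependence on parameters, and the compactness of the family of $k_1$-q.c. automorphisms of $\C$ fixing $0$ and $1$; see \cite{AIM}. In particular, $\clS_k$ is compact.

For $\lambda\in\UD$, let $f^\lambda$ be the q.c. automorphism of $\C$ with Beltrami coefficient $\lambda\mu_f/k$ and $f^\lambda|_\UD\in\clS$. Then $f^0$ is the identity and $f^k=f$. As in Lehto's Majorant Principle \cite{Leh}, factors of $k$ will come from the Schwarz Lemma in the following form. If $X(\lambda)$ is harmonic, or holomorphic with values in a Banach space, then
\begin{equation}\label{EQ_Schwarz}
X(0)=0\quad\Longrightarrow\quad\|X(k)\|\le Ck\sup_{|\lambda|\le k_1}\|X(\lambda)\|.
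\end{equation}

\begin{lemma}\label{LM_disk}
Let $f\in\clS_k$. Then:
\begin{itemize}
\item[(a)] $|\log(f(z)/z)|\le Ck(1+\log^+|z|)$ in $\C$, for the continuous branch vanishing at $0$;
\item[(b)] $|f''(z)/f'(z)|\le6k/(1-|z|^2)$ in $\UD$;
\item[(c)] the mean value of $|\partial f|$ over the annulus $\{1<|z|<R\}$ is $\preceq I_1(f,2-R)$ if $1<R\le2$, and is $\preceq R^{Ck}$ if $R\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|\lambda|\le k_1$ and $z\ne0$, the maps $w\mapsto f^\lambda(zw)/f^\lambda(z)$ lie in a compact family. So the increment of $\log f^\lambda$ along $[z,2z]$ is bounded. Since $\log(f^\lambda(z)/z)$ is bounded for $|z|\le1/2$, we get $|\log(f^\lambda(z)/z)|\le C(1+\log^+|z|)$, and (a) follows from \eqref{EQ_Schwarz}. Assertion (b) is the classical estimate in $\clS$ combined with the Schwarz Lemma in $\lambda$.

Let $R\ge2$. By (a), the image of the disk $\{|z|<R\}$ has area at most $\pi YR^2$, where $Y:=e^{Ck}R^{Ck}$. The area of $f(\UD)$ is at least $\pi$. Hence the mean of $(1-k^2)|\partial f|^2$ over the annulus is at most $(YR^2-1)/(R^2-1)\le1+\frac43(Y-1)\le Y^{4/3}$. This gives the second part of (c).

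Now let $R=1+\delta\le2$. Put $z_\theta:=(1-\delta)e^{i\theta}$ and $Q_\theta:=\{re^{i\phi}\colon1<r<R,\ |\phi-\theta|<\delta\}$. For $|\lambda|\le k_1$, the map
$$\xi\mapsto\frac{f^\lambda(z_\theta+\delta\xi)-f^\lambda(z_\theta)}{\delta\,(f^\lambda)'(z_\theta)}$$
belongs to $\clS_{k_1}$, so the image of $\{|\xi|<3\}$ has bounded area. The set $Q_\theta$ lies in $\{|z-z_\theta|<3\delta\}$ and has area at least $2\delta^2$. Therefore $X(\lambda):=\partial f^\lambda/(f^\lambda)'(z_\theta)-1$ is bounded in $L^2(Q_\theta)$ with normalized area measure. It is also holomorphic in $\lambda$. By \eqref{EQ_Schwarz}, the mean of $|\partial f|$ over $Q_\theta$ is at most $(1+Ck)|f'(z_\theta)|$. Averaging in $\theta$ completes the proof.
\end{proof}

\subsection{Mappings of the half-plane}
Let $\clQ_k$ be the set of $k$-q.c. automorphisms of $\C$ that are conformal in $\UH:=\{z\colon\Re z>0\}$. For $h\in\clQ_k$ one has $|h''(z)/h'(z)|\le3k/\Re z$ in $\UH$; see \cite[Sect.\,5]{GH17}. Consequently,
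\begin{gather}
|h'(z_1)|\simeq|h'(z_2)|\quad\text{if }|z_1-z_2|\le C\min\{\Re z_1,\Re z_2\},\label{EQ_near}\\
\left|\log\frac{|h'(x_1+iy)|}{|h'(x_2+iy)|}\right|\le3k\log\frac{x_2}{x_1}\quad\text{if }0<x_1\le x_2.\label{EQ_horiz}
\end{gather}

The next lemma says that $|h'|$ depends on $\mu_h$ almost locally.

\begin{lemma}\label{LM_local}
If $h_1,h_2\in\clQ_k$ have the same Beltrami coefficient in the disk $\{|z-iy|<2R\}$, then
$$\frac{|h_1'(x+iy)|}{|h_1'(R+iy)|}\simeq\frac{|h_2'(x+iy)|}{|h_2'(R+iy)|}\quad\text{for all }x\in(0,R].$$
\end{lemma}

\begin{proof}
We may assume that $y=0$ and $R=1$. Let $h_j^\lambda$ be the q.c. automorphism of $\C$ with coefficient $\lambda\mu_{h_j}/k$ that fixes $0$ and $1$. The map $g:=h_1^\lambda\circ(h_2^\lambda)^{-1}$ is conformal in $\Omega:=h_2^\lambda(\{|z|<2\})$.

By compactness, for $|\lambda|\le k_1$ the arc $E:=h_2^\lambda([0,1])$ has diameter at most $C$ and distance at least $1/C$ from $\partial\Omega$. Cover $E$ by a bounded number of disks of radius $1/(2C)$ centered on $E$. The Koebe distortion theorem then shows that $\log|g'|$ has bounded oscillation on $E$. It remains to apply \eqref{EQ_Schwarz} to the harmonic function
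$$X(\lambda):=\log\left|\frac{(h_1^\lambda)'(x)\,(h_2^\lambda)'(1)}{(h_2^\lambda)'(x)\,(h_1^\lambda)'(1)}\right|=\log\left|\frac{g'(h_2^\lambda(x))}{g'(h_2^\lambda(1))}\right|.\qedhere$$
\end{proof}

Let $\clP_k$ consist of all $h\in\clQ_k$ such that $h(z+2\pi i)=h(z)+2\pi i$ and $h(z)-z\to0$ as $\Re z\to+\infty$. The formula $h(z)=-\log f(e^{-z})$ identifies $\clP_k$ with the set of $k$-q.c. extensions of functions in $\clS_k$. Hence every $2\pi i$-periodic $\mu$ that vanishes in $\UH$ and satisfies $\|\mu\|_\infty\le k$ is the Beltrami coefficient of some $h\in\clP_k$. By Lemma~\ref{LM_disk}, for $h\in\clP_k$,
\begin{equation}\label{EQ_lift}
|h(z)-z|\le C\ \text{ if }\Re z\ge-2,\qquad|h'(z)|\simeq|f'(e^{-z})|\ \text{ in }\UH,\qquad|h'(1+iy)|\simeq1.
\end{equation}

\subsection{Becker's construction}\label{SS_Becker}
Let $W^B$ be the set of holomorphic $\omega\colon\UD\to\UD$ with $\omega(0)=0$. A measurable family $(\omega_t)_{t\ge0}\subset W^B$ defines a classical Herglotz function
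\begin{equation}\label{EQ_p}
p(z,t):=\frac{1-k\omega_t(z)}{1+k\omega_t(z)}.
\end{equation}
Let $w=\varphi_{s,t}(z)$ solve the Loewner\,--\,Kufarev ODE $dw/dt=-w\,p(w,t)$ with $\varphi_{s,s}(z)=z$. The associated Loewner chain is $f_s:=\lim_{t\to+\infty}e^t\varphi_{s,t}$; see \cite[Chapter~6]{Pom}. \emph{Becker's class} $\clS_k^B$ consists of all $f_0$ obtained in this way.

\begin{theorem}[\cite{Bec72}; see also {\cite[Theorem~2]{GP}}]\label{TH_Becker}
The functions $f_t$ extend continuously to $\overline\UD$, and the formula $f_0(e^{t+i\theta}):=f_t(e^{i\theta})$, $t\ge0$, defines a $k$-q.c. extension of $f_0$ to $\C$. Its Beltrami coefficient at $e^{t+i\theta}$ equals $-ke^{2i\theta}\omega_t(e^{i\theta})$ for a.e. $(t,\theta)$.
\end{theorem}

For example, $\omega_t(z):=z^m$ generates $z(1-kz^m)^{-2/m}$.

\section{Extremal integral means}\label{S_means}

\begin{theorem}\label{TH_means}
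For every $q\in\R$ and $k\in(0,k_0]$ there exists $f_*\in\clS_k$ such that
$$I_q(f_*,r)\simeq\max_{f\in\clS_k}I_q(f,r)\simeq(1-r)^{-B_k(q)}\quad\text{for all }r\in[0,1).$$
\end{theorem}

We work in the half-plane. For $h\in\clP_k$ and $x\in(0,1]$ put
$$J(h,x):=\frac1{2\pi}\int_0^{2\pi}|h'(x+iy)|^q\,dy,\qquad J(x):=\max_{h\in\clP_k}J(h,x).$$
By \eqref{EQ_lift}, $J(h,x)\simeq I_q(f,e^{-x})$.

\begin{lemma}\label{LM_cut}
$J(h,xP)\preceq J(h,P)\,J(x)$ for all $h\in\clP_k$ and all $x,P\in(0,1]$.
\end{lemma}

\begin{proof}
For $s\in\R$, let $g_s\in\clP_k$ have the Beltrami coefficient $\mu_h(Pz)$ in the strip $|\Im z-s/P|<\pi$. Then $z\mapsto Pg_s(z/P)$ and $h$ have the same coefficient in the strip $|\Im z-s|<\pi P$.

Let $y=s+Pv$ with $|v|<\pi$, and put $\delta:=1-|v|/\pi$. We claim that the quotients
$$\frac{|h'(xP+iy)|}{|h'(P+iy)|}\qquad\text{and}\qquad\frac{|g_s'(x+iy/P)|}{|g_s'(1+iy/P)|}$$
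differ by a factor of at most $e^{Ck}\delta^{-6k}$. If $x\ge\delta$, this follows from \eqref{EQ_horiz}. If $x<\delta$, apply Lemma~\ref{LM_local} with $R:=P\delta$, and then use \eqref{EQ_horiz} for both maps to pass from $P\delta$ to $P$.

By \eqref{EQ_near} and \eqref{EQ_lift}, the denominators are $\simeq|h'(P+is)|$ and $\simeq1$, respectively. Therefore
$$\delta^{6k|q|}\,\big|h'\big(xP+i(s+Pv)\big)\big|^q\preceq|h'(P+is)|^q\,\big|g_s'\big(x+i(s/P+v)\big)\big|^q.$$
Average over $v\in(-\pi,\pi)$ and use $J(g_s,x)\le J(x)$. Then average over $s\in(0,2\pi)$. By periodicity, the left-hand side becomes $J(h,xP)/(1+6k|q|)$, and the right-hand side becomes at most $J(h,P)J(x)$.
\end{proof}

\begin{lemma}\label{LM_glue}
For any $h_1,h_2\in\clP_k$ and any integer $N\ge1$ there is $h\in\clP_k$ such that $J(h,x/N)\simeq J(h_1,1/N)\,J(h_2,x)$ for all $x\in(0,1]$. Moreover, $h\to h_1$ locally uniformly in $\UH$ as $N\to+\infty$.
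\end{lemma}

\begin{proof}
Let $\psi\in\clP_k$ have the coefficient $\mu_{h_2}$ for $\Re z>-2$ and be conformal for $\Re z<-2$. By \eqref{EQ_lift}, there is a constant $L=L(k_0)$ such that $|\psi(z)-z|\le L-3$ whenever $\Re z\ge-2$. Set
$$h(z):=h_1\big(w(z)\big)-\frac LN,\qquad w(z):=\frac{\psi(Nz)+L}N.$$
The map $w$ is conformal for $\Re z<-2/N$. It sends the half-plane $\Re z\ge-2/N$ into the half-plane $\Re w\ge1/N$, where $h_1$ is conformal. Hence $h$ is $k$-q.c., and it follows that $h\in\clP_k$. The convergence to $h_1$ is clear.

Let $z=x/N+iy$. By Lemma~\ref{LM_local} with $R=1$ and \eqref{EQ_lift}, we have $|\psi'(Nz)|\simeq|h_2'(Nz)|$. By \eqref{EQ_near}, $|h_1'(w(z))|\simeq|h_1'(1/N+iy')|$ whenever $|y'-y|\le2\pi/N$. Thus
$$|h'(z)|^q\simeq|h_1'(1/N+iy')|^q\,|h_2'(x+iNy)|^q.$$
The last factor has period $2\pi/N$ in $y$. Average over $y$ and $y'$ in each interval $[2\pi l/N,2\pi(l+1)/N]$, and sum over $l=0,\ldots,N-1$.
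\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{TH_means}}]
By the two lemmas, the numbers $L_j:=\log_2J(2^{-j})$ satisfy $|L_{i+j}-L_i-L_j|\le Ck$ for all $i,j\ge0$. Fekete's Lemma, applied to $L_j+Ck$ and to $L_j-Ck$, shows that $B:=\lim L_j/j$ exists and that $|L_j-jB|\le Ck$. By \eqref{EQ_horiz}, $|B|\le3k|q|$, and
\begin{equation}\label{EQ_J}
J(x)\simeq x^{-B}\quad\text{for all }x\in(0,1].
\end{equation}

Choose $h_j\in\clP_k$ with $J(h_j,2^{-j})=J(2^{-j})$. For $P\in[2^{-j},1]$, Lemma~\ref{LM_cut} and \eqref{EQ_J} give
$$J(h_j,P)\succeq J(2^{-j})/J(2^{-j}/P)\simeq P^{-B}.$$
Let $f_*$ be a limit point of the corresponding functions in $\clS_k$. Then $I_q(f_*,e^{-P})\simeq P^{-B}$ for all $P\in(0,1]$. Together with \eqref{EQ_J}, this shows that $B=B_k(q)$.

Finally, $(1-e^{-P})^{-B}\simeq P^{-B}$ because $|B|\le3k|q|$. For $r\le1/e$, all three quantities in the theorem are $\simeq1$ by Lemma~\ref{LM_disk}(b).
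\end{proof}

\section{Estimates of the coefficients}\label{S_main}

\subsection{Statement of the main result}
Fix $\tau\in\C$. For $f\in\clS$ write
$$\Psi_f(z):=\frac{(f(z)/z)^\tau-1}\tau=\sum_{m\ge1}c_m(f)z^m,$$
with $\Psi_f(z):=\log(f(z)/z)$ if $\tau=0$. Theorem~\ref{TH_main} is the case $\tau=1$, $m=n-1$ of the following statement.

\begin{theorem}\label{TH_details}
Let $\beta:=\beta(k)$. Then:
\begin{itemize}
\item[(i)] $\displaystyle\max_{f\in\clS_k}|c_m(f)|\simeq\frac{2k}m\,m^{\beta}$ for all $m\ge1$;
\item[(ii)] for any positive sequence $\varepsilon_m\to0$, the functions $f$ with $|c_m(f)|>\varepsilon_mm^{\beta-1}$ for infinitely many $m$ form a dense $G_\delta$ subset of $\clS_k$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $\Sigma_k$ be the class of conformal maps $F(\zeta)=\zeta+b_0+b_1/\zeta+\ldots$ of $\{|\zeta|>1\}$ with a $k$-q.c. extension to $\C$. Up to an additive constant, $F(\zeta)=1/f(1/\zeta)$ with $f\in\clS_k$. So the case $\tau=-1$ gives $\max_{\Sigma_k}|b_n|\simeq2k(n+1)^{\beta-1}$ for all $n\ge1$.
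\end{remark}

We will use the bounds $0\le\beta\le1$ and $\beta\le Ck^2$. The first holds because $I_1(f,r)\ge1$ and functions in $\clS_k$ are bounded in $\UD$. The second follows from the first and \eqref{EQ_Ivrii}.

\subsection{A Loewner chain producing a large coefficient}
We denote by $\hat u(j)$ the Fourier coefficients of a $2\pi$-periodic function $u$.

\begin{proposition}\label{PR_chain}
Let $g\in\clS_k$, $r\in(0,1)$, $m\ge1$, and $V(z):=(g(z)/z)^{\tau-1}g'(z)$. Let $u$ be a continuous $2\pi$-periodic function with $|u|\le1$ and $\hat u(j)=0$ for all $j\le-m/2$. Then there is $f\in\clS_k$ such that
\begin{equation}\label{EQ_exact}
c_m(f)=r^mc_m(g)+\frac{2k}m(1-r^m)\,\frac1{2\pi}\int_0^{2\pi}u(\theta)V(re^{i\theta})\,d\theta.
\end{equation}
The Taylor coefficients of $f(z)$ and $g(rz)/r$ agree up to the order $m/2$. If $g\in\clS_k^B$, then $f\in\clS_k^B$.
\end{proposition}

\begin{proof}
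Let $T:=\log(1/r)$, and let $j_0$ be the least integer greater than $m/2$. Define
$$\omega_t(z):=\sum_j\hat u(j)e^{-|j|t}z^{m+j}\quad\text{for }0<t\le T,\qquad\omega_t:=0\quad\text{for }t>T.$$
For $0<t\le T$, the function $e^{-im\theta}\omega_t(e^{i\theta})$ is a Poisson integral of $u$. Hence $\omega_t\in W^B$, and $\omega_t(z)=O(z^{j_0})$ at the origin.

The Loewner chain of the Herglotz function \eqref{EQ_p} consists of the maps $e^tz$ for $t\ge T$, and its initial element is $\Phi:=e^T\varphi_{0,T}$. By Theorem~\ref{TH_Becker}, $\Phi$ has a $k$-q.c. extension equal to the identity for $|z|\ge1/r$. Thus $r\Phi$ maps $\{|z|<1/r\}$ onto $\UD$, where $g$ is conformal, and $r\Phi$ is conformal in $\{|z|>1/r\}$. Therefore
$$f:=g(r\Phi)/r\in\clS_k.$$
If $g\in\clS_k^B$, then $f$ is generated by $(\omega_t)_{t\le T}$ followed by the family that generates $g$, so $f\in\clS_k^B$.

The function $v:=e^t\varphi_{0,t}(z)$ satisfies $dv/dt=v\big(1-p(e^{-t}v,t)\big)$, and $1-p=2k\omega_t+O(z^{2j_0})$. It follows first that $v=z+O(z^{j_0+1})$, and then that
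$$\frac{\Phi(z)}z-1=2k\int_0^T\omega_t(e^{-t}z)\,dt+O(z^{2j_0}).$$
By Taylor's formula,
$$\Psi_f(z)=\Psi_g(rz)+V(rz)\Big(\frac{\Phi(z)}z-1\Big)+O(z^{2j_0}).$$
For $0\le l\le m$, the coefficient of $z^{m-l}$ in $\omega_t(e^{-t}z)$ is $\hat u(-l)e^{-mt}$. Since $2j_0>m$, comparing the coefficients of $z^m$ gives \eqref{EQ_exact}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{TH_small}(i)}]
Let $\tau=1$ and $m=n-1\ge3$. Take $g(z):=z/(1-kz)^2\in\clS_k^B$ and
$$u(\theta):=e^{-i\theta}\,\frac{e^{i\theta}+s}{1+se^{i\theta}},\qquad s:=2kr<1.$$
This $u$ is admissible because $-1>-m/2$. We have $\hat u(-1)=s$, $\hat u(0)=1-s^2$, $V(rz)=1+4krz+\ldots$, and $c_m(g)>0$. So \eqref{EQ_exact} gives
$$a_n(f)>\frac{2k}m(1-r^m)(1+4k^2r^2).$$
The right-hand side exceeds $2k/m$ for small $r>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH_details}}
We start with the upper bound in (i). By Lemma~\ref{LM_disk}(a), there is a constant $C_1$ such that, a.e. in $\{|z|>1\}$,
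$$|\bar\partial\Psi_f|=\big|(f/z)^{\tau-1}\,\bar\partial f/z\big|\preceq k\,|z|^{C_1k/2-1}|\partial f|,$$
and $\Psi_f(z)=O(|z|^{C_1k})$ at infinity. We take $C_1$ so large that the second bound in Lemma~\ref{LM_disk}(c) holds with $R^{C_1k/2}$.

If $C_1k>m/2$, then $m$ is bounded and $k$ is bounded away from zero. In this case the required estimate holds because $c_m$ is bounded on $\clS$. So let $C_1k\le m/2$. By Stokes' formula,
$$c_m(f)=-\frac1\pi\iint_{|z|>1}\bar\partial\Psi_f(z)\,z^{-m-1}\,dA(z).$$
Substitute $|z|^{-m-2}=(m+2)\int_{|z|}^\infty R^{-m-3}\,dR$, change the order of integration, and apply Lemma~\ref{LM_disk}(c) and Theorem~\ref{TH_means}. This gives
$$|c_m(f)|\preceq\frac{2k}m\,m^\beta\int_1^\infty R^{C_1k}\Big(\frac R{m(R-1)}\Big)^\beta d\varpi(R),$$
where $d\varpi(R):=\frac12m(m+2)(R^2-1)R^{-m-3}\,dR$ is a probability measure on $(1,+\infty)$.

Put $\varepsilon:=\max\{2C_1k/m,\,\beta\}$, so that $\varepsilon\le1$ and $\varepsilon\le Ck$. The integrand is at most $Z^\varepsilon$, where
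$$Z:=R^{m/2}\Big(1+\frac R{m(R-1)}\Big).$$
Direct integration yields
$$\int Z\,d\varpi\le\frac{4(m+2)}{m+4}+\frac{2(m+2)}m\le10.$$
By Jensen's inequality, $\int Z^\varepsilon\,d\varpi\le10^\varepsilon\simeq1$. This proves the upper bound.

We turn to the lower bound. Let $\ell:=C_2+\log(1/k)$, where the constant $C_2\ge1$ is chosen below. Since $\beta\le Ck^2$, we have $\ell^\beta\simeq1$. If $m\le\ell$, it is therefore enough to consider $z(1-kz^m)^{-2/m}$, for which $c_m=2k/m$.

Let $m>\ell$, $r:=1-\ell/m$, and $g\in\clS_k$. Put $V_r(\theta):=V(re^{i\theta})$, and denote by $\|\cdot\|_1$ the norm in $L^1(d\theta/2\pi)$. Lemma~\ref{LM_disk}(a),(b) and the Cauchy estimate for $\log(g(z)/z)$ give
$$\|V_r\|_1\simeq I_1(g,r),\qquad|dV_r/d\theta|\le\frac{Ck}{1-r}\,|V_r|.$$
Let $\mathcal J$ be a Jackson kernel: an even non-negative trigonometric polynomial of degree less than $m/2$, with mean $1$ and $\int_{-\pi}^\pi|\theta|\mathcal J(\theta)\,d\theta\le C/m$. The function $u:=\mathcal J*(\overline{V_r}/|V_r|)$ is admissible in Proposition~\ref{PR_chain}, and
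$$\Big|\frac1{2\pi}\int_0^{2\pi}uV_r\,d\theta\Big|\ge\|V_r\|_1-\|V_r-\mathcal J*V_r\|_1\ge\Big(1-\frac{Ck}\ell\Big)\|V_r\|_1.$$
Choose $C_2$ so that $Ck/\ell\le k/2$. Note also that $r^m\le e^{-\ell}\le k/2$. Multiplying $u$ by a unimodular constant, we make the two terms in \eqref{EQ_exact} have the same argument. We obtain a function $f_m\in\clS_k$ with
\begin{equation}\label{EQ_lower}
|c_m(f_m)|\succeq\frac{2k}m\,I_1(g,1-\ell/m).
\end{equation}
For $g:=f_*$ from Theorem~\ref{TH_means} with $q=1$, the last factor is $\simeq(m/\ell)^\beta\simeq m^\beta$. This completes the proof of (i).

To prove (ii), by Baire's Theorem it suffices to show that each of the open sets
$$U_j:=\{f\in\clS_k\colon|c_m(f)|>\varepsilon_mm^{\beta-1}\text{ for some }m\ge j\}$$
is dense. Apply Lemma~\ref{LM_glue} with $q=1$ and with $h_2$ corresponding to $f_*$. It shows that the functions $g$ with $\liminf_{r\to1^-}(1-r)^\beta I_1(g,r)>0$ are dense in $\clS_k$. For such a $g$, the functions $f_m$ in \eqref{EQ_lower} belong to $U_j$ for all large $m$. By Proposition~\ref{PR_chain}, they converge to $g$ coefficientwise, and hence locally uniformly.\qed

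\section{Small dilatations}\label{S_small}

In this section $m:=n-1\ge3$ is fixed and $k\le1/2$. Constants may depend on $m$, but not on $k$.

For a measurable $\nu\colon\UD\to\overline\UD$, let $F$ be the q.c. automorphism of $\C$ with Beltrami coefficient $-k\nu$ in $\UD$ and $0$ outside, normalized by $F(0)=0$ and $F(\zeta)=\zeta+O(1)$ at infinity. The functions $f(z):=1/F(1/z)$ obtained in this way fill out $\clS_k$. Write
$$\nu(re^{-i\theta})=e^{-2i\theta}\omega_r(e^{i\theta}),$$
where $\omega_r$ lies in the closed unit ball $W$ of $L^\infty(\partial\UD)$. By Theorem~\ref{TH_Becker}, the families $(\omega_r)\subset W^B$ give exactly the class $\clS_k^B$. Define
$$\alpha_j:=\frac1\pi\iint_\UD\nu(\zeta)\zeta^{j-2}\,dA(\zeta)=2\int_0^1\hat\omega_r(j)\,r^{j-1}\,dr,\qquad\Delta:=\frac2m-\Re\alpha_m\in[0,4/m].$$

\subsection{Lemmas}
The first lemma reduces the problem to the three numbers $\alpha_1$, $\alpha_{m-1}$ and $\Delta$. Put $\vartheta:=\frac12+\frac1m$ and $\eta:=\frac1{4m}$, so that $\vartheta+\eta<1$.

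\begin{lemma}\label{LM_reduction}
We have $|\alpha_1|\le C\Delta^{1/m}$, $|\alpha_{m-1}|\le C\Delta^{1/2}$, and
$$\Re a_n=\frac{2k}m-k\Delta+2k^2\,\Re(\alpha_1\alpha_{m-1})+O\big(k^2\Delta^\vartheta(k+\Delta^\eta)\big).$$
\end{lemma}

\begin{proof}
Let $\nu_0(\zeta):=(\bar\zeta/|\zeta|)^{m-2}$ and $\sigma:=\nu-\nu_0$. For $\nu_0$ we have $\alpha_m=2/m$ and $\alpha_1=\ldots=\alpha_{m-1}=0$. Since $|\sigma|^2\le2(1-\Re\nu\bar\nu_0)$,
$$\frac1\pi\iint_\UD|\sigma|^2|\zeta|^{m-2}\,dA\le2\Delta.$$
For real $j>0$ put $s_j:=\iint_\UD|\sigma||\zeta|^{j-2}\,dA$. Then $|\alpha_j|\le s_j$ for $j=1,\ldots,m-1$. We claim that
\begin{equation}\label{EQ_s}
s_j\le C\Delta^{1/2}\ \text{ if }j>\tfrac m2,\qquad s_j\le C\Delta^{j/m}\ \text{ if }j<\tfrac m2,\qquad s_{m/2}\le C_\varepsilon\Delta^{1/2-\varepsilon}
\end{equation}
for every small $\varepsilon>0$. The first bound is the Cauchy\,--\,Schwarz inequality. For the second, use $|\sigma|\le2$ for $|\zeta|<\Delta^{1/m}$ and the Cauchy\,--\,Schwarz inequality elsewhere. The third follows from the second, as $s_j$ is non-increasing in $j$. In particular, the bounds for $\alpha_1$ and $\alpha_{m-1}$ are proved.

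Consider the odd q.c. automorphism $G(\xi):=\sqrt{F(\xi^2)}$. Its Beltrami coefficient in $\UD$ is $\mu(\xi)=-k\nu(\xi^2)\bar\xi/\xi$, and $G(\xi)=\xi\big(1+\sum_{j\ge1}d_j\xi^{-2j}\big)$ for $|\xi|>1$. Its Grunsky coefficients $\gamma_{il}$ are defined by
$$\sum_{i,l\ge1}\gamma_{il}\,\xi_1^{-i}\xi_2^{-l}=-\log\frac{G(\xi_1)-G(\xi_2)}{\xi_1-\xi_2}=-\log\Big(1-\sum_{j\ge1}d_j\sum_{\substack{i+l=2j\\ i,l\ge1}}\xi_1^{-i}\xi_2^{-l}\Big).$$
Give $d_j$ the weight $j$. Then $\gamma_{jj}-d_j$ is a polynomial of weight $j$ in $d_1,\ldots,d_{j-1}$, and $\gamma_{mm}=d_m+d_1d_{m-1}+\ldots$, where the dots involve only $d_1,\ldots,d_{m-2}$. Similarly, the identity $f(z)/z=(1+\sum d_jz^j)^{-2}$ gives $a_n=-2d_m+6d_1d_{m-1}+\ldots$ In terms of $E_j:=-2\gamma_{jj}$ we obtain
\begin{equation}\label{EQ_poly}
a_n=E_m+2E_1E_{m-1}+P(E_1,\ldots,E_{m-2}),
\end{equation}
where $P$ is a polynomial of weight $m$.

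Next we estimate $E_j$ for $1\le j\le m$. Let $u$ be the composition of $G$ with its $j$-th Faber polynomial. Then $\bar\partial u=\mu\,\partial u$, and $u(\xi)=\xi^j+j\sum_l\gamma_{jl}\xi^{-l}$ for $|\xi|>1$; see \cite[Chapter~4]{Dur}. Mark the objects corresponding to $\nu_0$ by the index $0$. Explicitly,
$$G_0^m=\xi^m-k\xi^{-m}\ \text{ for }|\xi|>1,\qquad G_0^m=\xi^m-k\bar\xi^m\ \text{ in }\UD.$$
It follows that $u_0=G_0^j$, that $E_{j,0}=0$ for $j<m$, and that $E_{m,0}=2k/m$. Moreover, in $\UD$,
$$\partial u_0=j\xi^{j-1}\big(1-k(\bar\xi/\xi)^m\big)^{j/m-1}.$$

Stokes' formula for $u\,du_0$ in the disk $\{|\xi|<2\}$ gives
$$j^2(\gamma_{jj}-\gamma_{jj,0})=\frac1\pi\iint_\UD(\mu-\mu_0)\,\partial u\,\partial u_0\,dA.$$
The function $w:=u-u_0$ vanishes at infinity, so $\partial w$ and $\bar\partial w$ have the same norm in $L^2(\C)$. Since $\bar\partial w=\mu\,\partial w+(\mu-\mu_0)\partial u_0$, we get $\|\partial w\|_2\le2\|(\mu-\mu_0)\partial u_0\|_2$. Replace $\partial u$ by $\partial u_0$ in the integral, and substitute $\zeta=\xi^2$. This yields
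$$E_j-E_{j,0}=\frac k\pi\iint_\UD\sigma\,\zeta^{j-2}\big(1-k(\bar\zeta/|\zeta|)^m\big)^{2j/m-2}dA+O\Big(k^2\iint_\UD|\sigma|^2|\zeta|^{j-2}\,dA\Big).$$
Therefore
\begin{equation}\label{EQ_E}
E_m=k\alpha_m+O(k^2\Delta),\qquad E_j=k\alpha_j+O(k^2s_j)=O(ks_j)\quad\text{for }j<m.
\end{equation}

In particular, $E_1E_{m-1}=k^2\alpha_1\alpha_{m-1}+O(k^3\Delta^\vartheta)$. Each monomial of $P$ has at least two factors, and its indices add up to $m$. If one index $j$ exceeds $m/2$, then the others are less than $m/2$ and have sum $m-j\ge2$. By \eqref{EQ_s} and \eqref{EQ_E}, the monomial is then $O(k^2\Delta^{1/2+2/m})$. Otherwise it is $O(k^2\Delta^{1-\varepsilon})$ for every $\varepsilon>0$. Thus $P$, as well as the error term for $E_m$, is $O(k^2\Delta^{\vartheta+\eta})$. Substituting into \eqref{EQ_poly} completes the proof.
\end{proof}

We now rescale:
$$\rho:=k^{2/(m-2)},\qquad x:=\frac{\alpha_1}\rho,\qquad y:=\frac{\alpha_{m-1}}{\rho^{m/2}},\qquad v:=\frac\Delta{\rho^m}.$$
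The second lemma describes, by duality, the limiting range of $(x,y,v)$. For $X,Y\in\C$ let
$$H_\rho(X,Y):=\sup_\nu\big\{\Re(Xx+Yy)-v\big\}.$$
We treat two cases at once: the supremum is taken either over all families $(\omega_r)\subset W$, or over all families $(\omega_r)\subset W^B$.

\begin{lemma}\label{LM_dual}
In the case of $W$, for all $X,Y\in\C$,
$$\lim_{\rho\to0}H_\rho(X,Y)=H(X,Y):=\frac{m-1}m\,\kappa\,|X|^{\frac m{m-1}}+\frac{|Y|^2}{2(m-2)}.$$
In the case of $W^B$ the same holds with $\kappa^B$ in place of $\kappa$. Moreover, $\kappa^B<\kappa$.
\end{lemma}

\begin{proof}
Let $\Lambda(b,c)$ be the supremum of $\Re\big(\hat\omega(m)+b\,\hat\omega(m-1)+c\,\hat\omega(1)\big)$ over $\omega\in W$ or $\omega\in W^B$, respectively. Optimizing for each $r$ separately (step functions of $r$ suffice), we get
\begin{equation}\label{EQ_H}
H_\rho(X,Y)=\frac2{\rho^m}\int_0^1\Big(\Lambda\big(Y\rho^{m/2}/r,\ X(\rho/r)^{m-1}\big)-1\Big)r^{m-1}\,dr.
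\end{equation}

In both cases $|\Lambda(b,c)-\Lambda(0,c)|\le|b|$, and $\Lambda(0,c)$ depends only on $|c|$. For small $b$ and $c$,
\begin{equation}\label{EQ_Lambda}
1+\tfrac14|b|^2\le\Lambda(b,c)\le1+\big(\tfrac14+O(|b|+|c|)\big)\big(|b|^2+|c|^2\big).
\end{equation}
The lower bound is given by $\omega(z):=z^{m-1}(z+s)/(1+\bar sz)$ with $s:=\bar b/2$. For the upper bound, note that $\Lambda(b,c)$ is at most the mean of $|1+be^{i\theta}+ce^{i(m-1)\theta}|$, and use the expansion $|1+w|=1+\Re w+\frac12(\Im w)^2+O(|w|^3)$.

Fix a large $R$, and split the integral \eqref{EQ_H} at $r=R\rho$. The part over $(0,R\rho)$ equals
$$2\int_0^R\big(\Lambda(0,Xs^{1-m})-1\big)s^{m-1}\,ds+O\big(\rho^{m/2-1}R^{m-1}\big).$$
By \eqref{EQ_Lambda}, the part over $(R\rho,1)$ equals $\frac{|Y|^2}{2(m-2)}+O(1/R)+o(1)$ as $\rho\to0$. Letting $\rho\to0$ and then $R\to+\infty$, we find that
$$H_\rho(X,Y)\to D\,|X|^{\frac m{m-1}}+\frac{|Y|^2}{2(m-2)},\qquad D:=2\int_0^\infty\big(\Lambda(0,s^{1-m})-1\big)s^{m-1}\,ds.$$
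It remains to compute $\frac m{m-1}D=(1+a)D$, where $a=1/(m-1)$.

For $W$, the number $\Lambda(0,c)$ is the mean of $|1+ce^{i\theta}|$. Denote by $\lambda_b(s)$ the mean of $|1+se^{i\theta}|^{2b-2}$. Then $D=2a\int_0^\infty(\lambda_{3/2}(s)-s)s^{a-1}\,ds$. For $0<b<1-a/2$, the classical complex beta integral reads
$$2\int_0^\infty\lambda_b(s)s^{a-1}\,ds=\frac1\pi\iint_\C|w|^{a-2}|1+w|^{2b-2}\,dA=\frac{\Gamma(\frac a2)\,\Gamma(b)\,\Gamma(1-\frac a2-b)}{\Gamma(1-\frac a2)\,\Gamma(1-b)\,\Gamma(\frac a2+b)}.$$
Subtract $s^{2b-2}$ from $\lambda_b(s)$ for $s>1$, and add back its contribution $2/(2-a-2b)$. This continues the left-hand side meromorphically to $0<\Re b<2-a/2$, and the value at $b=3/2$ is $D/a$. Evaluating the right-hand side at $b=3/2$ gives $(1+a)D=\kappa$.

For $W^B$ we use Wiener's inequality $|\hat\omega(m)|\le1-|\hat\omega(1)|^2$, which is an equality for $\omega(z)=z(s+z^{m-1})/(1+\bar sz^{m-1})$. It gives $\Lambda(0,c)=1+|c|^2/4$ for $|c|\le2$ and $\Lambda(0,c)=|c|$ for $|c|\ge2$. Hence $D=2^{1-a}/(1-a^2)$, that is, $(1+a)D=\kappa^B$. Finally, $\kappa^B<\kappa$, because $W^B\subset W$ and the mean of $|1+ce^{i\theta}|$ is strictly greater than $|c|$.
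\end{proof}

\subsection{Proof of Theorem~\ref{TH_small}(ii) and (iii)}
The argument is the same for both classes, and we write it for $\clS_k$. The class is invariant under rotations, so it suffices to maximize $\Re a_n$. By \eqref{EQ_trivial}, we may restrict attention to those $\nu$ for which $\Re a_n\ge2k/m$.

For such $\nu$, Lemma~\ref{LM_reduction} gives $\Delta\le Ck\Delta^\vartheta$, that is, $\Delta\le C\rho^m$. So $v$ is bounded, and hence so are $x$ and $y$. Note that $k\rho^{1+m/2}=\rho^m$. Thus, whenever $v$ stays bounded as $k\to0$, Lemma~\ref{LM_reduction} takes the form
\begin{equation}\label{EQ_scaled}
\Re a_n=\frac{2k}m+k\rho^m\big(2\,\Re(xy)-v+o(1)\big).
\end{equation}

By Lemma~\ref{LM_dual}, every limit point of $(x,y,v)$ as $k\to0$ satisfies
$$v\ge H^*(x,y):=\sup_{X,Y}\big\{\Re(Xx+Yy)-H(X,Y)\big\}=\frac{|x|^m}{m\kappa^{m-1}}+\frac{m-2}2\,|y|^2.$$
The function $2\,\Re(xy)-H^*(x,y)$ attains its maximum at
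$$x_*:=\Big(\frac{4\kappa^{m-1}}{m-2}\Big)^{\frac1{m-2}},\qquad y_*:=\frac{2x_*}{m-2},$$
and the maximum equals $2x_*^2/m=2A_n/m$. By \eqref{EQ_scaled}, this proves the upper bound.

For the lower bound, note that $H$ is convex and of class $C^1$. Choose $(X_*,Y_*)$ at which the supremum defining $H^*(x_*,y_*)$ is attained. For each $k$, choose $\nu$ that attains the supremum $H_\rho(X_*,Y_*)$ up to $o(1)$. Then, for all $X,Y\in\C$,
$$\Re\big((X-X_*)x+(Y-Y_*)y\big)\le H_\rho(X,Y)-H_\rho(X_*,Y_*)+o(1)\to H(X,Y)-H(X_*,Y_*).$$
So $(x,y)$ stays bounded, and each of its limit points is a subgradient of $H$ at $(X_*,Y_*)$. Since $H$ is differentiable, $(x,y)\to(x_*,y_*)$. Consequently,
$$v\to\Re(X_*x_*+Y_*y_*)-H(X_*,Y_*)=H^*(x_*,y_*).$$
Now \eqref{EQ_scaled} gives $\Re a_n=\frac{2k}m\big(1+(A_n+o(1))\rho^m\big)$. As $\rho^m=k^{2(n-1)/(n-3)}$, the proof is complete.\qed

\end{document}
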